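\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\overline 0}}
\newcommand{\god}{\mathfrak g_{\overline 1}}
\newcommand{\Ug}{U(\mathfrak g_{\mathbb C})}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\DD}{\mathscr D}
\newcommand{\BB}{\mathscr B}
\newcommand{\Smi}{\mathsf S}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The GNS theorem for Lie supergroups]
{A short proof of the GNS theorem for Lie supergroups}
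\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neeb and Salmasian proved that the positive definite smooth (resp., analytic)
superfunctions on a Fr\'echet--Lie supergroup with the Trotter property are
matrix coefficients of cyclic smooth (resp., analytic) unitary representations
of its Harish--Chandra pair. We give a short, self-contained proof of this
theorem, including the stability result on which it rests.

The proof treats smooth and analytic vectors together. It uses neither the
Fr\'echet hypothesis nor the Trotter property, so the theorem holds for every
locally convex Harish--Chandra pair whose group has an exponential function.
\end{abstract}

\maketitle

\section{Introduction}

Unitary representations of infinite-dimensional Lie superalgebras were first
studied algebraically, in connection with superconformal field theory
\cite{FQS}, \cite{KT}. For a global theory one works with
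\emph{Harish--Chandra pairs} $(G,\g)$, as Carmeli, Cassinelli, Toigo and
Varadarajan did in finite dimensions \cite{CCTV}. The odd elements of $\g$ act
by unbounded operators, and the definition of a unitary representation requires
them to preserve the space $\HH^\infty$ of \emph{all} smooth vectors of $G$.
Constructions usually deliver these operators on a smaller domain. One therefore
needs a \emph{stability theorem} which extends them to $\HH^\infty$.

Such a theorem was proved for finite-dimensional pairs in \cite[Prop.~2]{CCTV}
and for Banach pairs in \cite{MNS}. In \cite[Thm~6.14]{NSstab} Neeb and
Salmasian proved it for Fr\'echet pairs with the \emph{Trotter property}, which
asks that $(e^{ta/n}e^{tb/n})^n\to e^{t(a+b)}$ locally uniformly in $t$. Their
proof rests on the identification of $\HH^\infty$ with the common domain of all
products of infinitesimal generators \cite[Thm~5.3]{NSstab}, and this is where
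the Trotter property is used.

From the stability theorem they derived a Gelfand--Naimark--Segal (GNS) theorem
for Lie supergroups \cite[Thm~6.16]{NS}, under the same hypotheses. The later
$\Z_2^n$-graded version \cite{MS} relies on the same stability theorem. We are
not aware of an earlier proof in infinite dimensions which avoids it.

\subsection{Our main results}

We prove the GNS theorem of \cite{NS} in full, that is, existence, uniqueness
and analyticity (Theorem~\ref{thm:gns}). We also prove its converse
(Proposition~\ref{prop:coeff}) and the resulting criterion for automatic
analyticity (Corollary~\ref{cor:analytic}). The Fr\'echet and Trotter hypotheses
are dropped throughout. We keep only the existence of an exponential function,
which the definition of a unitary representation presupposes.

The simplification lies in the proof of stability (Theorem~\ref{thm:stab}),
which takes about a page. Let $v$ be a smooth vector, let $x$ be odd, and put
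$w:=xv$. Instead of applying arbitrarily many generators to $w$, we apply only
one. This is enough to show that $y\mapsto yw$ is a continuous linear map
$\g\to\HH$. The right hand side of the identity
\begin{equation}\label{eq:intro}
\la\pi(g)w,w\ra=\la\pi(g)v,(g\cdot x)^*w\ra
\end{equation}
is then visibly smooth in $g$, and a vector with a smooth diagonal matrix
coefficient is smooth. The same line shows that $w$ is analytic if $v$ is. No
infinitesimal description of $\HH^\infty$, no Baire category argument, and no
self-adjointness result for odd operators is needed.

The individual ingredients are known. The criterion by matrix coefficients
(Proposition~\ref{prop:crit}) is due to Neeb \cite{Ne10}, \cite{Ne11}, and we
include a proof. Controlling $x$ by its square, and commuting even elements past
it, are ideas of \cite{CCTV} and \cite{MNS}. The monoid $\Smi$ and the GNS space
are those of \cite{NS}. Identity \eqref{eq:intro} appears in
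\cite[Lem.~6.3]{NS}, following \cite{NSstab}, where it proves analyticity of a
vector $w$ which is already known to be smooth. Our contribution is the
observation that it requires only first order information about $w$, and can
therefore be used to prove smoothness itself.

Like \cite[Thm~6.16]{NS}, our theorem is a statement about Harish--Chandra pairs
and the space $C^\infty(G,\g)$ of superfunctions on them. The comparison of this
space with the functorial notion of a superfunction \cite[Thm~5.12]{NS} is a
separate result, which we neither use nor reprove. Numbers in references to
\cite{NS} are those of the arXiv version of August 2012.

\subsection{Structure of this article}

Section~2 proves the facts about ordinary Lie groups that we need, and Section~3
recalls the definitions. Section~4 contains the stability theorem. The GNS
theorem and its converse are proved in Section~5.

\section{Calculus on locally convex spaces}

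Locally convex spaces are Hausdorff, and inner products are linear in the first
variable. Nothing in this section is new.

\subsection{Smooth and analytic maps into Hilbert spaces}

We use the calculus of \cite{Mi}. A map is \emph{smooth} if it is continuous and
its iterated directional derivatives $\dd^k\gamma(p)(a_1,\dots,a_k)$ exist and
are jointly continuous. It is \emph{analytic} if it extends locally to a
holomorphic map between the complexifications. (A complex target need not be
complexified again.) Both classes contain the continuous multilinear maps and
are closed under composition. For maps between Fr\'echet spaces, analyticity is
equivalent to local representability by series of continuous homogeneous
polynomials \cite[Thm~7.1]{BS}, which is the definition used in \cite{NS}.

The following lemma is due to Neeb; see \cite[Sec.~7]{Ne10} and, for Fr\'echet
manifolds, \cite[Sec.~5]{Ne11}.

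\begin{lemma}\label{lem:kernel}
Let $\gamma:M\to\HH$ be a map from a smooth (resp., analytic) manifold to a
Hilbert space. If the kernel $K(p,q):=\la\gamma(p),\gamma(q)\ra$ is smooth
(resp., analytic) on $M\times M$, then so is $\gamma$ on $M$.
\end{lemma}

\begin{proof}
We may assume that $M$ is open in a locally convex space $E$. Expanding
$\|\gamma(p)-\gamma(q)\|^2$ in terms of $K$ shows that $\gamma$ is continuous.
For $\Delta_s(p,a):=s^{-1}(\gamma(p+sa)-\gamma(p))$ we have
\[
\lim_{s,t\to0}\la\Delta_s(p,a),\Delta_t(q,b)\ra
=\dd^2K(p,q)\big((a,0),(0,b)\big).
\]
Taking $(q,b)=(p,a)$ gives $\|\Delta_s(p,a)-\Delta_t(p,a)\|\to0$. Hence
$\dd\gamma:M\times E\to\HH$ exists, and its kernel is the right hand side above,
which is smooth. By induction every $\dd^k\gamma$ exists and has a smooth
kernel, so it is continuous. Thus $\gamma$ is smooth.

Now let $K$ be analytic. After a translation it suffices to work near $0\in M$.
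Extend $K$ holomorphically to $V\times V$ with $|K|\le C$, where
$V\subseteq E_\C$ is an open, balanced, conjugation invariant $0$-neighborhood
with $V\cap E\subseteq M$. Let $\gamma_n:E_\C\to\HH$ be the complex polynomial
extending $a\mapsto\frac1{n!}\dd^n\gamma(0)(a,\dots,a)$. For $z\in V$, the
Taylor expansion
\[
K(sz,t\bar z)=\sum_{m,n\ge0}c_{mn}(z)s^mt^n,
\qquad c_{mn}(z)=\la\gamma_m(z),\gamma_n(z)\ra,
\]
converges absolutely for $|s|,|t|\le1$. Cauchy's estimate gives
$\|\gamma_n(z)\|^2\le C$, so $\sum_n\gamma_n$ converges uniformly on
$\frac12V$ to a holomorphic map. This map extends $\gamma$. Indeed, for real
$z\in V$ we have $\|\gamma(z)\|^2=\sum_{m,n}c_{mn}(z)$ and
$\la\gamma_m(z),\gamma(z)\ra=\sum_nc_{mn}(z)$, and therefore
\[
\Big\|\gamma(z)-\sum_{n<N}\gamma_n(z)\Big\|^2
=\sum_{m,n\ge N}c_{mn}(z)\longrightarrow0\quad\text{as }N\to\infty.\qedhere
\]
\end{proof}

\subsection{Smooth and analytic vectors}

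Let $G$ be a Lie group modeled on a locally convex space. We always assume that
$G$ has an \emph{exponential function}, meaning that each $a\in\mathrm{Lie}(G)$
is the initial velocity of a smooth one-parameter group $t\mapsto e^{ta}$. We
write $g\cdot a$ for the adjoint action, and we set
$L_a\psi(g):=\frac d{dt}\big|_{t=0}\psi(ge^{ta})$.

Let $\pi$ be a homomorphism from $G$ to the unitary group of a Hilbert space
$\HH$. The vectors $v$ with a smooth orbit map $g\mapsto\pi(g)v$ form a
$G$-invariant subspace $\HH^\infty$. If $G$ is analytic, so do the vectors with
an analytic orbit map, and we denote this subspace by $\HH^\omega$. The
representation is \emph{smooth} (resp., \emph{analytic}) if $\HH^\infty$ (resp.,
$\HH^\omega$) is dense.

For $v\in\HH^\infty$ put $\dd\pi(a)v:=\frac d{dt}\big|_{t=0}\pi(e^{ta})v$.
Applying $L_a$ to the orbit map of $v$ gives the orbit map of $\dd\pi(a)v$.
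Hence the skew-symmetric operators $\dd\pi(a)$ preserve $\HH^\infty$, and
\begin{equation}\label{eq:evencont}
(a_1,\dots,a_n)\mapsto\dd\pi(a_1)\cdots\dd\pi(a_n)v
\quad\text{is continuous and multilinear.}
\end{equation}
Moreover,
\begin{equation}\label{eq:evencov}
\pi(g)\,\dd\pi(a)=\dd\pi(g\cdot a)\,\pi(g).
\end{equation}

\begin{proposition}\label{prop:crit}
If $g\mapsto\la\pi(g)v,v\ra$ is smooth (resp., analytic), then $v\in\HH^\infty$
(resp., $v\in\HH^\omega$).
\end{proposition}

\begin{proof}
The orbit map of $v$ has the kernel $(g,h)\mapsto\la\pi(h^{-1}g)v,v\ra$. Apply
Lemma~\ref{lem:kernel}.
\end{proof}

The next lemma is the classical fact that a dense invariant domain is a core;
see \cite[Thm~VIII.10]{RS}.

\begin{lemma}\label{lem:core}
Let $\DD\subseteq\HH^\infty$ be a $G$-invariant subspace which is dense in
$\HH$, and let $a\in\mathrm{Lie}(G)$. Suppose that $u,u'\in\HH$ satisfy
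$\la u',d\ra=-\la u,\dd\pi(a)d\ra$ for all $d\in\DD$. Then there are
$d_n\in\DD$ with $d_n\to u$ and $\dd\pi(a)d_n\to u'$.
\end{lemma}

\begin{proof}
Such pairs $(u,u')$ form a closed subspace of $\HH\oplus\HH$ containing the
graph of $\dd\pi(a)|_\DD$. It suffices to show that such a pair vanishes if it
is orthogonal to this graph. In that case $\la u\pm u',d\pm\dd\pi(a)d\ra=0$ for
all $d\in\DD$. So $\eta(t):=\la u\pm u',\pi(e^{ta})d\ra$ is a bounded solution
of $\eta'=\mp\eta$ on $\R$. Hence $\eta=0$, and $u\pm u'=0$.
\end{proof}

\section{Harish--Chandra pairs and their representations}

\subsection{Harish--Chandra pairs}

\begin{definition}
A \emph{Harish--Chandra pair} $(G,\g)$ consists of the following data.
\begin{itemize}
\item[(i)] A real locally convex Lie superalgebra $\g=\gev\oplus\god$. The sum
is topological and the bracket is continuous.
\item[(ii)] A Lie group $G$ with an exponential function and with Lie algebra
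$\gev$.
\item[(iii)] A smooth action $(g,x)\mapsto g\cdot x$ of $G$ on $\g$ by even
automorphisms, extending the adjoint action, such that the differential of
$g\mapsto g\cdot x$ at $\one\in G$ is $a\mapsto[a,x]$.
\end{itemize}
The pair is \emph{analytic} if $G$ and the action are analytic.
\end{definition}

From now on $(G,\g)$ is a Harish--Chandra pair. It is assumed to be analytic
whenever analytic vectors or functions are mentioned. The action of $G$ extends
to the enveloping algebra $\Ug$. It commutes with the antilinear involutive
anti-automorphism $D\mapsto D^*$ of $\Ug$ determined by
\[
a^*=-a\quad(a\in\gev),\qquad x^*=-ix\quad(x\in\god).
\]

\subsection{Unitary representations}

We use the definition of \cite[Def.~6.1]{NS}.

\begin{definition}\label{def:rep}
A \emph{smooth} (resp., \emph{analytic}) \emph{unitary representation} of
$(G,\g)$ is a triple $(\pi,\rho^\pi,\HH)$ as follows, where $\BB:=\HH^\infty$
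(resp., $\BB:=\HH^\omega$).
\begin{itemize}
\item[(i)] $\pi$ is a smooth (resp., analytic) unitary representation of $G$ by
even operators on a $\Z_2$-graded Hilbert space $\HH$.
\item[(ii)] $\rho^\pi$ is a representation of the Lie superalgebra $\g$ on the
graded space $\BB$.
\item[(iii)] $\rho^\pi(a)=\dd\pi(a)|_\BB$ for $a\in\gev$.
\item[(iv)] $e^{-\pi i/4}\rho^\pi(x)$ is symmetric for $x\in\god$.
\item[(v)] Each connected component of $G$ contains an element $g$ such that
$\pi(g)\rho^\pi(x)\pi(g)^{-1}=\rho^\pi(g\cdot x)$ for all $x\in\god$.
\end{itemize}
\end{definition}

We usually write $Du$ for $\rho^\pi(D)u$. The following notion allows smaller
domains. It is a $G$-invariant form of the pre-representations of \cite{MNS} and
\cite{NSstab}; compare \cite[Sec.~4]{MS}.

\begin{definition}\label{def:module}
A \emph{unitary module} is a $\Z_2$-graded pre-Hilbert space $\DD$, with
orthogonal homogeneous components and completion $\HH$, which carries a
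representation $\pi$ of $G$ by even unitary operators and the structure of a
graded $\Ug$-module. For $u,w\in\DD$, $g\in G$, $D\in\Ug$ and $a\in\gev$ we
require
\begin{itemize}
\item[(M1)] $\la Du,w\ra=\la u,D^*w\ra$,
\item[(M2)] $\pi(g)Du=(g\cdot D)\pi(g)u$,
\item[(M3)] $u\in\HH^\infty$ and $au=\dd\pi(a)u$.
\end{itemize}
\end{definition}

A unitary module with $\DD=\HH^\infty$ (resp., $\DD=\HH^\omega$) clearly defines
a smooth (resp., analytic) unitary representation of $(G,\g)$.

For $x\in\god$ we have $x^2=\frac12[x,x]\in\gev$ and $x^*x=-ix^2$. So (M1) gives
the basic inequality
\begin{equation}\label{eq:basic}
\|xu\|^2\le\|u\|\,\|x^2u\|\qquad(x\in\god).
\end{equation}

\section{The stability theorem}

\begin{theorem}\label{thm:stab}
Let $\DD$ be a unitary module with completion $\HH$. The action of $\Ug$ on
$\DD$ extends to $\HH^\infty$ and makes $\HH^\infty$ a unitary module. If
$(G,\g)$ is analytic, then $\HH^\omega$ is a submodule.
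\end{theorem}

\begin{proof}
Let $\DD'$ be the space of all antilinear functionals
$\xi:d\mapsto\la\xi,d\ra$ on $\DD$, so that $\DD\subseteq\HH\subseteq\DD'$. The
formulas
\[
\la D\xi,d\ra:=\la\xi,D^*d\ra,\qquad
\la\pi(g)\xi,d\ra:=\la\xi,\pi(g)^{-1}d\ra
\]
extend the actions of $\Ug$ on $\DD$ and of $G$ on $\HH$ to actions on $\DD'$
which satisfy (M2). All algebraic identities below hold in $\DD'$. Set
\[
\HH^1:=\{u\in\HH\ :\ a\mapsto au\text{ is a continuous map from }\gev
\text{ to }\HH\}.
\]
For $u\in\HH^\infty$ and $a\in\gev$, skew-symmetry gives $au=\dd\pi(a)u$. Hence
$\HH^\infty\subseteq\HH^1$ by \eqref{eq:evencont}.

\medskip
\textbf{Step 1.} \emph{Let $u,w\in\HH^1$. Then $y\mapsto yu$ is a continuous
linear map $\g\to\HH$, inequality \eqref{eq:basic} holds for $u$, and}
\begin{equation}\label{eq:adj}
\la yu,w\ra=\la u,y^*w\ra\qquad(y\in\g).
\end{equation}

Let $y\in\g$ be homogeneous. We claim that $yu\in\HH$ and that there are
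$d_n\in\DD$ with $d_n\to u$ and $yd_n\to yu$. For even $y$ this is
Lemma~\ref{lem:core}. For odd $y$, that lemma gives $d_n\to u$ with
$y^2d_n\to y^2u$. By \eqref{eq:basic} applied to $d_n-d_m$, the sequence $yd_n$
converges in $\HH$. Its limit is $yu$, because
$\la yd_n,d\ra=\la d_n,y^*d\ra\to\la yu,d\ra$ for $d\in\DD$. This proves the
claim.

Passing to the limit gives \eqref{eq:basic} for $u$. Since the bracket is
continuous, it follows that $y\mapsto yu$ is continuous on $\god$, and hence on
$\g$. Finally, \eqref{eq:adj} is the limit of $\la yd_n,w\ra=\la d_n,y^*w\ra$.

\medskip
\textbf{Step 2.} \emph{If $v\in\HH^\infty$ and $x\in\g$, then $w:=xv$ lies in
$\HH^1$.}

We may assume that $x$ is homogeneous. By Step~1, $w\in\HH$. For $a\in\gev$ we
have $av\in\HH^\infty$, so that
\[
aw=[a,x]v+x(av)\in\HH .
\]
The first summand is continuous in $a$ by Step~1. The second is continuous in
$a$ by \eqref{eq:evencont}: directly if $x$ is even, and through
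$\|x(av)\|^2\le\|av\|\,\|x^2av\|$ if $x$ is odd.

\medskip
\textbf{Step 3.} \emph{In fact $w\in\HH^\infty$, and $w\in\HH^\omega$ if
$v\in\HH^\omega$.}

Both $\pi(g)v$ and $w$ lie in $\HH^1$, so (M2) and \eqref{eq:adj} give
\[
\la\pi(g)w,w\ra=\la(g\cdot x)\pi(g)v,w\ra=\la\pi(g)v,(g\cdot x)^*w\ra .
\]
By Step~1, $y\mapsto y^*w$ is a continuous real linear map $\g\to\HH$. The right
hand side is therefore smooth in $g$, and it is analytic if $v$ and $(G,\g)$
are. Now apply Proposition~\ref{prop:crit}.

\medskip
Thus $\HH^\infty$ and $\HH^\omega$ are $\Ug$-submodules of $\DD'$. They are
graded because $\pi$ is even, and the action of $\Ug$ respects the grading
because it does so on $\DD$. Property (M1) follows from \eqref{eq:adj}, while
(M2) and (M3) were noted at the start.
\end{proof}

\section{The GNS construction}

\subsection{Positive definite superfunctions}

The definitions in this subsection are those of \cite[Sec.~6]{NS}. The space
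$C^\infty(G,\g)$ of \emph{smooth superfunctions} consists of the $\C$-linear
maps $f:\Ug\to C^\infty(G,\C)$ such that
\begin{equation}\label{eq:super}
f(aD)=L_a\big(f(D)\big)\qquad(a\in\gev,\ D\in\Ug)
\end{equation}
and such that all the maps
\begin{equation}\label{eq:fn}
\g^n\times G\to\C,\qquad(x_1,\dots,x_n,g)\mapsto f(x_1\cdots x_n)(g)
\qquad(n\ge0)
\end{equation}
are smooth. If these maps are analytic, we write $f\in C^\omega(G,\g)$.

The set $\Smi:=G\times\Ug$ is an involutive monoid under
\[
(g_1,D_1)(g_2,D_2):=\big(g_1g_2,(g_2^{-1}\cdot D_1)D_2\big),\qquad
(g,D)^*:=(g^{-1},g\cdot D^*).
\]
On a unitary module, $(g,D)u:=\pi(g)Du$ defines an action of $\Smi$ with
$\la su,w\ra=\la u,s^*w\ra$. The \emph{matrix coefficient} of two vectors $v,w$
is the function $\varphi_{v,w}(g,D):=\la\pi(g)Dv,w\ra$ on $\Smi$.

\begin{definition}
For $f\in C^\infty(G,\g)$ put $\breve f(g,D):=f(D)(g)$. We call $f$ \emph{even}
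if it vanishes on the odd part of $\Ug$. We call it \emph{positive definite} if
it is even and $\sum_{j,k}\overline{c_j}\,c_k\,\breve f(s_j^*s_k)\ge0$ for all
finite families $c_j\in\C$, $s_j\in\Smi$.
\end{definition}

\subsection{Matrix coefficients}

This subsection is needed only for the converse and for uniqueness; the
existence proof does not use it. Let $(\pi,\rho^\pi,\HH)$ be a smooth or
analytic unitary representation of $(G,\g)$, with domain $\BB$. Conditions (iii)
and (iv) of Definition~\ref{def:rep} give (M1) and (M3) on $\BB$, and hence
\eqref{eq:basic}. For Fr\'echet pairs the next lemma is \cite[Lem.~6.2]{NS}.

\begin{lemma}\label{lem:cont}
For $v\in\BB$, the multilinear map $(x_1,\dots,x_n)\mapsto x_1\cdots x_nv$ from
$\g^n$ to $\HH$ is continuous.
\end{lemma}

\begin{proof}
Fix the parity of each variable. We use induction on the number $m$ of odd
variables, for all $n$ at once. The case $m=0$ is \eqref{eq:evencont}. If $m>0$,
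the relation $ax=xa+[a,x]$ for $a\in\gev$ and continuity of the bracket reduce
us to the case where $x_1$ is odd. Then
\[
\|x_1\cdots x_nv\|^2\le\|x_2\cdots x_nv\|\;
\big\|\tfrac12[x_1,x_1]\,x_2\cdots x_nv\big\| .
\]
By induction the right hand side is continuous, and it vanishes at the origin. A
multilinear map which is continuous at the origin is continuous.
\end{proof}

Definition~\ref{def:rep}(v) asks for (M2) at only one point of each component.
That this suffices was shown, under the hypotheses made there, in
\cite[Sec.~4]{MNS} and \cite[Sec.~6]{NSstab}. The following argument works in
general.

\begin{lemma}\label{lem:cov}
The space $\BB$ is a unitary module.
\end{lemma}

\begin{proof}
By \eqref{eq:evencov} and Definition~\ref{def:rep}(v), it remains to prove (M2)
for $D=x\in\god$ and $g$ in the identity component. So it suffices to show that,
for $u,w\in\BB$, the function $F(g):=\la(g\cdot x)\pi(g)u,\pi(g)w\ra$ has
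derivative zero at $t=0$ along every smooth curve $c(t)$. After acting on $x$,
$u$ and $w$ by $c(0)$, we may assume that $c(0)=\one$. Put $a:=c'(0)$ and
\[
\delta(g):=(g\cdot x)\pi(g)u-\pi(g)xu,\quad\text{so that}\quad
F(g)-F(\one)=\la\delta(g),\pi(g)w\ra .
\]
The map $\delta$ is bounded, since \eqref{eq:basic} and \eqref{eq:evencov} give
$\|(g\cdot x)\pi(g)u\|^2\le\|u\|\,\|x^2u\|$. For $d\in\BB$, the function
\[
\la\delta(g),d\ra=\la\pi(g)u,(g\cdot x)^*d\ra-\la\pi(g)xu,d\ra
\]
is smooth by Lemma~\ref{lem:cont}. It vanishes at $\one$, and its derivative
there in the direction $a$ is $\la(xa+[a,x]-ax)u,d\ra=0$. In particular
$\delta(c(t))\to0$ weakly. Both summands of
\[
\frac{F(c(t))-F(\one)}t=\frac{\la\delta(c(t)),w\ra}t
+\Big\la\delta(c(t)),\frac{\pi(c(t))w-w}t\Big\ra
\]
therefore tend to $0$; in the second, the right entry converges in norm.
\end{proof}

\begin{proposition}\label{prop:coeff}
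Let $(\pi,\rho^\pi,\HH)$ be a smooth (resp., analytic) unitary representation of
$(G,\g)$, and let $v,w\in\BB$ be homogeneous of the same parity. Then
$\varphi_{v,w}=\breve f$ for an even $f$ in $C^\infty(G,\g)$ (resp.,
$C^\omega(G,\g)$). If $v=w$, then $f$ is positive definite.
\end{proposition}

\begin{proof}
The map $f(D)(g):=\la\pi(g)Dv,w\ra=\la Dv,\pi(g^{-1})w\ra$ is even and satisfies
\eqref{eq:super}. By Lemma~\ref{lem:cont} the maps \eqref{eq:fn} are smooth
(resp., analytic). If $v=w$, then Lemma~\ref{lem:cov} gives
$\sum\overline{c_j}\,c_k\,\breve f(s_j^*s_k)=\|\sum c_ks_kv\|^2\ge0$.
\end{proof}

\subsection{Cyclic representations and the GNS theorem}

A unitary representation of $(G,\g)$ is \emph{cyclic}, with \emph{cyclic vector}
$v_\circ$, if $v_\circ\in\BB$ is even and the vectors $\pi(g)Dv_\circ$, for
$g\in G$ and $D\in\Ug$, span a dense subspace.

\begin{theorem}\label{thm:gns}
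Let $(G,\g)$ be a Harish--Chandra pair, and let $f\in C^\infty(G,\g)$ be
positive definite.
\begin{itemize}
\item[(i)] There is a smooth unitary representation $(\pi,\rho^\pi,\HH)$ of
$(G,\g)$ with a cyclic vector $v_\circ$ such that
$\breve f=\varphi_{v_\circ,v_\circ}$.
\item[(ii)] If $(\sigma,\rho^\sigma,\KK)$ is a smooth unitary representation
with a cyclic vector $w_\circ$ such that $\breve f=\varphi_{w_\circ,w_\circ}$,
then there is an even unitary operator $T:\KK\to\HH$ with $Tw_\circ=v_\circ$
which intertwines $\sigma$ with $\pi$ and $\rho^\sigma$ with $\rho^\pi$.
\item[(iii)] If $(G,\g)$ is analytic and the function $f(1)$ on $G$ is analytic,
then $\HH^\omega$ contains $v_\circ$, is dense, and is invariant under
$\rho^\pi$. Restricting $\rho^\pi$ to $\HH^\omega$ thus gives a cyclic analytic
unitary representation.
\end{itemize}
\end{theorem}

\begin{proof}
(i) On the complex vector space with basis $\Smi$, consider the positive
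semidefinite form $\la s,t\ra:=\breve f(t^*s)$. Let $\DD$ be the quotient by its
null space, $\HH$ the completion of $\DD$, and $v_\circ$ the class of
$(\one,1)$. Left multiplication satisfies $\la rs,t\ra=\la s,r^*t\ra$, so it
descends to $\DD$. Let $\pi(g)$ act as $(g,1)$, and let $D\in\Ug$ act as
$(\one,D)$. The latter action is linear in $D$, because
$\breve f(t^*(\one,D)s)$ is.

The operators $\pi(g)$ are unitary, and (M1) and (M2) are immediate from the
definition of $\Smi$. The class of $(g,D)$ is $\pi(g)Dv_\circ$. These vectors
span $\DD$, and $\varphi_{v_\circ,v_\circ}=\breve f$. Since $f$ is even, the
parity of $D$ defines an orthogonal grading of $\DD$, for which $v_\circ$ is
even.

To check (M3), let $D,E\in\Ug$ and put $E_g:=g^{-1}\cdot E^*$. Then
\[
\psi_{D,E}(g):=\la\pi(g)Dv_\circ,Ev_\circ\ra=f(E_gD)(g).
\]
This function is smooth, because $D$ and $E$ are linear combinations of
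monomials and the maps \eqref{eq:fn} are smooth. Taking $E=D$,
Proposition~\ref{prop:crit} gives $Dv_\circ\in\HH^\infty$. Hence
$\DD\subseteq\HH^\infty$. For $a\in\gev$, the chain rule and \eqref{eq:super}
give
\[
L_a\psi_{D,E}(g)=f(aE_gD)(g)+f\big((E_ga-aE_g)D\big)(g)=\psi_{aD,E}(g).
\]
So $\dd\pi(a)Dv_\circ-aDv_\circ$ is orthogonal to all the vectors
$\pi(g^{-1})Ev_\circ$, and therefore vanishes. By \eqref{eq:evencov} and (M2),
$\dd\pi(a)u=au$ for every $u\in\DD$.

Thus $\DD$ is a unitary module. By Theorem~\ref{thm:stab} its structure extends
to $\HH^\infty$, which gives the required representation.

(ii) By Lemma~\ref{lem:cov} we have
$\la sw_\circ,tw_\circ\ra=\breve f(t^*s)=\la sv_\circ,tv_\circ\ra$ for
$s,t\in\Smi$. Hence $sw_\circ\mapsto sv_\circ$ extends to an even unitary
operator $T:\KK\to\HH$, which commutes with $\Smi$ on $T^{-1}\DD$. By continuity
$T$ intertwines $\sigma$ with $\pi$, so $T\KK^\infty=\HH^\infty$. For
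$u\in\KK^\infty$, $x\in\g$ and $d\in T^{-1}\DD$,
\[
\la Txu,Td\ra=\la u,x^*d\ra=\la Tu,x^*Td\ra=\la xTu,Td\ra .
\]
Since $\DD$ is dense, $Txu=xTu$.

(iii) We have $\la\pi(g)v_\circ,v_\circ\ra=f(1)(g)$, so $v_\circ\in\HH^\omega$
by Proposition~\ref{prop:crit}. The space $\HH^\omega$ is invariant under $G$,
and under $\Ug$ by Theorem~\ref{thm:stab}. It therefore contains $\DD$.
\end{proof}

For Fr\'echet pairs with the Trotter property, the following consequence is
\cite[Cor.~6.17]{NS}.

\begin{corollary}\label{cor:analytic}
Let $(G,\g)$ be an analytic Harish--Chandra pair. A positive definite
$f\in C^\infty(G,\g)$ lies in $C^\omega(G,\g)$ if and only if $f(1)$ is analytic
on $G$.
\end{corollary}

\begin{proof}
Necessity is the case $n=0$ of \eqref{eq:fn}. Sufficiency follows from
Theorem~\ref{thm:gns}(iii) and Proposition~\ref{prop:coeff}.
\end{proof}

\end{document}
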